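\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\title{Blow-up lemmas for degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove an almost-spanning blow-up lemma for degenerate graphs that has no bandwidth condition and allows maximum degree linear in $n$, with an asymptotically sharp constant. We show that its spanning analogue is false, already for $2$-degenerate graphs, but that it holds for graphs of bandwidth $o(n)$ and maximum degree $o(n/\log n)$. As an application, we extend the bandwidth theorem to spanning degenerate graphs, as asked by B\"ottcher, Taraz, and W\"urfl.
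\end{abstract}

\section{Introduction} \label{sec:intro}

A graph $G$ \emph{contains} a graph $H$ if some injection $V(H)\to V(G)$, called an \emph{embedding}, carries edges to edges. When $H$ has nearly as many vertices as $G$, the standard tool for finding an embedding is the blow-up lemma of Koml\'os, S\'ark\"ozy, and Szemer\'edi \cite{KSS97}.

Call a pair $(X,Y)$ of disjoint vertex sets \emph{$(\eps,\delta)$-dense} if $e(X',Y')\ge\delta|X'||Y'|$ for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. Call it \emph{$(\eps,\delta)$-super-dense} if, in addition, every vertex is adjacent to at least a $\delta$-proportion of the opposite side. An $r$-partite graph has one of these properties if every pair of its parts does. The blow-up lemma says that, for small $\eps$, a super-dense graph contains every graph of bounded degree that fits into its parts.

A graph has \emph{bandwidth} at most $b$ if its vertices can be listed so that adjacent vertices are at most $b$ places apart. Using the blow-up lemma, B\"ottcher, Schacht, and Taraz \cite{BST} proved the bandwidth theorem: minimum degree $(1-\frac1r+o(1))n$ forces every $r$-colorable $n$-vertex graph of bounded degree and bandwidth $o(n)$.

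It is natural to weaken the assumption of bounded degree. A graph is \emph{$d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$. Graphs of bounded \emph{arrangeability} form a proper subclass of those of bounded degeneracy. For this subclass, B\"ottcher, Kohayakawa, Taraz, and W\"urfl \cite{BKTW} proved a spanning blow-up lemma with maximum degree up to $\sqrt n/\log n$, and an almost-spanning one with maximum degree $o(n/\log n)$. B\"ottcher, Taraz, and W\"urfl \cite{BTW} deduced a bandwidth theorem for arrangeable graphs of maximum degree at most $\sqrt n/\log n$. They asked for an analogue for degenerate graphs, and suggested that their degree bound might be improved to $o(n/\log n)$.

The difficulty with degenerate graphs is that a dense host may have small sets of vertices with no common neighbor. Hosts in which every small set has the expected common neighborhood are treated in \cite{ABHP}. The same difficulty lies behind the conjecture of Burr and Erd\H{o}s \cite{BE} that degenerate graphs have linear Ramsey numbers. After work of Kostochka and Sudakov \cite{KS} and Fox and Sudakov \cite{FS1,FS2}, this conjecture was proved by Lee \cite{Lee17}. His bound was recently improved by Chen and Lin \cite{CL}; see also Dragani\'c and Sudakov \cite{DS}. These results embed graphs that occupy a small fraction of the host.

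The closest result to ours is an earlier theorem of Lee \cite{Lee15}, an almost-spanning blow-up lemma for degenerate graphs of bandwidth at most $n^{1-\eps'}$. Lee suggested that a linear bound on the maximum degree might replace the bandwidth condition, and asked about a spanning version. Our main theorem confirms the suggestion.

\begin{thm} \label{thm:almost}
For all positive integers $r,d$ and all $\delta,\mu\in(0,1)$ there exist $\eps>0$ and $N$ such that the following holds for $n\ge N$. Let $G$ be an $(\eps,\delta)$-dense $r$-partite graph with parts of size $n$. Let $H$ be a $d$-degenerate $r$-partite graph with parts of size at most $(1-\mu)n$ and
\[
 \Delta(H)\le \frac{(1-\mu)\,\delta^d}{\log(1/\mu)}\, n .
\]
Then $G$ contains $H$.
\end{thm}

For fixed $\mu$, the degree bound is best possible up to a factor $1+O_\mu(\delta^d)$. Theorem~\ref{thm:general} gives a more precise condition, on the total neighborhood of any $k$ vertices, which is asymptotically sharp for every $k$, $d$, and $\delta$.

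One would most like to have the full blow-up lemma for degenerate graphs, that is, Theorem~\ref{thm:almost} with $\mu=0$ for super-dense $G$ and some growing bound on $\Delta(H)$. This is false for every such bound.

\begin{thm} \label{thm:false}
For every $\eps>0$ there exists $D$ such that, for infinitely many $n$, some $(\eps,\frac15)$-super-dense bipartite graph with parts of size $n$ fails to contain some connected $2$-degenerate bipartite graph with parts of size $n$ and maximum degree $D$.
\end{thm}

The graphs in Theorem~\ref{thm:false} are built from expanders. Once the bandwidth is sublinear, a spanning version does hold.

\begin{thm} \label{thm:spanning}
For all positive integers $r,d$ and all $\delta\in(0,1)$ there exist $\eps,c>0$ and $N$ such that the following holds for $n\ge N$. Let $G$ be an $(\eps,\delta)$-super-dense $r$-partite graph with parts of size $n$. Let $H$ be a $d$-degenerate $r$-partite graph with parts of size $n$, bandwidth at most $cn$, and $\Delta(H)\le cn/\log n$. Then $G$ contains $H$.
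\end{thm}

Both conditions on $H$ are optimal up to the value of $c$ (see Section~\ref{sec:bipartite}).

In Theorem~\ref{thm:almost}, $\eps$ must depend on $d$, whereas in \cite{Lee15} it does not. Under exactly the hypothesis on $G$ used there, we raise the admissible bandwidth from $n^{1-\eps'}$ to $cn$. The following therefore contains \cite[Theorem 1.1]{Lee15}.

\begin{thm} \label{thm:uniform}
For all positive integers $r,d$ and all $\eps,\delta\in(0,1]$ with $\eps\le(\delta/2)^{2r}$ there exist $c>0$ and $N$ such that the following holds for $n\ge N$. Every $(\eps^2,\delta)$-dense $r$-partite graph with parts of size $n$ contains every $d$-degenerate $r$-partite graph with parts of size at most $(1-\eps)n$ and bandwidth at most $cn$.
\end{thm}

Finally, we settle both points raised in \cite{BTW}.

\begin{thm} \label{thm:bandwidth}
For all positive integers $r,d$ and all $\gamma>0$ there exist $c>0$ and $N$ such that the following holds for $n\ge N$. Every $n$-vertex graph of minimum degree at least $(1-\frac1r+\gamma)n$ contains every $n$-vertex $r$-colorable $d$-degenerate graph of bandwidth at most $cn$ and maximum degree at most $cn/\log n$.
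\end{thm}

This contains the bandwidth theorems for $r$-colorable graphs in \cite{BST,BTW} and the almost-spanning one in \cite[Theorem 1.2]{Lee15}. The order $n/\log n$ is optimal already for forests, as was observed for trees in \cite{KSS01}.

\medskip

Section~\ref{sec:outline} sketches the argument. Section~\ref{sec:bipartite} gives the constructions, including the proof of Theorem~\ref{thm:false}. In Section~\ref{sec:general} we prove a general embedding theorem that implies Theorems~\ref{thm:almost} and~\ref{thm:spanning}. In Section~\ref{sec:applications} we deduce Theorems~\ref{thm:uniform} and~\ref{thm:bandwidth} from it. Section~\ref{sec:remarks} contains some remarks.

\medskip

\noindent\textbf{Notation}. For a set or tuple $Q$ of vertices of $G$, we write $N(Q)$ for its set of \emph{common} neighbors, with $N(\emptyset)=V(G)$. The neighborhood of a vertex $x$ of $H$ is $N_H(x)$. A pair is \emph{$\eps$-regular} if any two subsets containing at least an $\eps$-proportion of the respective sides have density within $\eps$ of the density of the pair. We write $[k]=\{1,\dots,k\}$. Logarithms are natural unless a base is shown, and we omit floors and ceilings where they do not matter.

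\section{Outline of the Proof} \label{sec:outline}

We embed $H$ one vertex at a time, in an order in which each vertex has boundedly many earlier neighbors. There are two ways of embedding a vertex.

A \emph{careful} step works for vertices of any degree, but only for few vertices in total. Using dependent random choice as in \cite{KS,FS1,FS2}, we find sets of linear size in which the sizes of common neighborhoods have bounded negative moments. A careful step stays inside these sets. The use of such moments, and the idea of bounding one by a root of another, come from Lee's proof of the Burr--Erd\H{o}s conjecture \cite{Lee17}. Lee analyzes a random process. We instead impose inequalities at each step, so that the moment bounds hold with certainty and in all parts of $G$ at once. A vertex with about $2^{-\ell}n$ candidates is sent to a reserve set used only by vertices of this kind, which makes the map injective.

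A \emph{greedy} step works for a vertex of bounded degree with linearly many candidates, and it can use almost all of $G$. We begin with a small core that contains all vertices of large degree and embed it carefully. This may leave a few other vertices with too few candidates. Outside the core, both degrees and increasing paths are bounded, so the damage spreads only a bounded distance. We embed the affected vertices carefully as well, and try to embed the rest greedily.

A greedy step fails when the candidates have been used up. To make this rare, we ensure that the candidate sets of almost any $k$ vertices together cover nearly the whole part. This cannot be arranged in the presence of vertices of linear degree. There are boundedly many of those, and we distribute their neighbors in advance by Hall's theorem. This is the source of the sharp constant in Theorem~\ref{thm:almost}.

For spanning embeddings we follow \cite{KSS97} and embed an independent \emph{buffer} last, by a perfect matching. Every vertex of $G$ must then be a candidate for many buffer vertices, although it may have no neighbor in a given set produced by dependent random choice. Small bandwidth lets us use different sets for different stretches of $H$, and together these sets cover nearly all of $G$.

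\section{Bipartite graphs} \label{sec:bipartite}

All our obstructions already occur for $r=2$.

\begin{proof}[Proof of Theorem~\ref{thm:false}]
We may assume that $\eps<1/20$. Let $K$ be large in terms of $\eps$, let $\lambda=2^{-K}/K$, let $D$ be large in terms of $\lambda$, and let $n$ be a large multiple of $2^{K+1}KD$.

Each of the parts $V_1,V_2$ of $G$ has equally many vertices of each \emph{type} $(i,e,\mathbf s)\in[K]\times\{0,1\}\times\{0,1\}^K$. Vertices of types $(i,e,\mathbf s)$ and $(i',e',\mathbf s')$ in opposite parts are adjacent if $s_{i'}=e'$ and $s'_i=e$. Every degree is $n/4$. Two vertices in the same part with different first coordinates have $\frac{h}{8K}n$ common neighbors, where $h$ is the number of positions in which their strings agree. Hence the average of $\big||N(\{u,u'\})|-n/16\big|$ over $u,u'\in V_1$ is $O(K^{-1/2}n)$. By the Cauchy--Schwarz inequality, all $X\subseteq V_1$ and $Y\subseteq V_2$ satisfy
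\[
 \Big(e(X,Y)-\tfrac14|X||Y|\Big)^2\le n\sum_{u,u'\in X}\Big(|N(\{u,u'\})|-\frac n{16}\Big)=O(K^{-1/2}n^4).
\]
Thus $G$ is $\eps$-regular of density $\frac14$, and so it is $(\eps,\frac15)$-super-dense.

Let $F$ be a connected $D$-regular graph on $2n/D$ vertices in which any two disjoint sets of $\lambda|V(F)|$ vertices are joined by an edge. A random regular graph has these properties. Subdivide each of the $n$ edges of $F$ once, and attach a leaf to $n-2n/D$ of the new vertices. The resulting graph $H$ is connected, bipartite, and $2$-degenerate, with parts of size $n$ and maximum degree $D$.

Suppose that $H$ embeds into $G$. By symmetry we may assume that $V(F)$ is mapped into $V_1$, so the subdividing vertices fill $V_2$. Vertices of types $(i,0,\cdot)$ and $(i,1,\cdot)$ have no common neighbor, so no edge of $F$ joins their preimages. Hence for each $i$ there is $s_i\in\{0,1\}$ such that fewer than $\lambda|V(F)|$ vertices of $F$ receive a type $(i,s_i,\cdot)$. Let $Z$ be the set of all these vertices, over $i\in[K]$. It spans fewer than $K\lambda n=2^{-K}n$ edges of $F$. But $V_2$ has $2^{-K}n$ vertices with string $(s_1,\dots,s_K)$, and the preimage of each must subdivide an edge inside $Z$. This is a contradiction.
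\end{proof}

Next we consider the degree bounds. Take $k$ disjoint copies of $K_{d,t}$ with $t>d$, and for each $i<k$ add one edge from the small side of the $i$-th copy to the large side of the next. The resulting graph $H_{k,t}$ is connected, bipartite, and $d$-degenerate, with maximum degree at most $t+1$.

\begin{prop} \label{prop:sharp}
Fix $k,d\ge1$ and $\eps,\delta,\zeta\in(0,1)$. For large $n$, there is an $(\eps,\delta)$-dense bipartite graph with parts of size $n$ that contains no $H_{k,t}$ with $kt\ge(1-(1-\delta^d)^k+\zeta)n$.
\end{prop}
\begin{proof}
Take a random bipartite graph with edge probability $p$ slightly larger than $\delta$. By Chernoff's inequality, with high probability it is $(\eps,\delta)$-dense, and any $k$ disjoint $d$-sets $Q_1,\dots,Q_k$ in one part satisfy $|N(Q_1)\cup\dots\cup N(Q_k)|=(1-(1-p^d)^k+o(1))n<kt$.
\end{proof}

For small $\delta^d$, let $k$ be the largest integer with $(1-\delta^d)^k>\mu$, and let $t=(1-\mu)n/k$. Then $k=(1-O_\mu(\delta^d))\delta^{-d}\log(1/\mu)$, which gives the sharpness claimed after Theorem~\ref{thm:almost}.

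For Theorem~\ref{thm:spanning}, take a random bipartite graph of density $\frac12$. With high probability it is $(\eps,\frac13)$-super-dense, and any $\frac12\log_2n$ vertices of one part have a common non-neighbor in the other. So it has no spanning forest of $\frac12\log_2 n$ equal balanced double stars, although this forest has bandwidth and maximum degree $O(n/\log n)$. The same argument, with stars and a random graph of density close to $1$, applies to Theorem~\ref{thm:bandwidth}.

\section{General graphs} \label{sec:general}

Let $R$ be a graph, and write $a\sim b$ for adjacency in $R$. An \emph{$R$-partition} of $H$ is a partition $(W_a)_{a\in V(R)}$ of $V(H)$ such that every edge of $H$ joins $W_a$ to $W_b$ for some $a\sim b$. For the applications it is important that $\eps$ below does not depend on the order of $R$. The formulation with two graphs $R$ and $R'$ follows \cite{ABHKP,BTW}.

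\begin{thm} \label{thm:general}
For all positive integers $d,r$ and all $\delta,\mu\in(0,1)$ there exist $\eps,c>0$ such that the following holds for every graph $R$ with $\Delta(R)\le r$ and all sufficiently large $n$. Let $G$ have a vertex partition $(V_a)_{a\in V(R)}$ with $n\le|V_a|\le rn$, in which $(V_a,V_b)$ is $(\eps,\delta)$-dense whenever $a\sim b$. Let $H$ be a $d$-degenerate graph with an $R$-partition $(W_a)$. Suppose that one of the following holds.
\begin{itemize}
\item[(A)] For every $a$ we have $|W_a|\le(1-\mu)|V_a|$. Moreover, for every $k\ge1$, any $k$ vertices of $H$ have in total at most $(1-(1-\delta^d)^k-\mu)|V_a|$ neighbors in $W_a$.
\item[(B)] For every $a$ we have $|W_a|=|V_a|$. The graph $H$ has bandwidth at most $cn$ and maximum degree at most $cn/\log n$. There is a spanning subgraph $R'\subseteq R$ whose edges correspond to $(\eps,\delta)$-super-dense pairs, such that each $W_a$ has at least $\mu n$ vertices $x$ with $N_H(x)\subseteq\bigcup_{ab\in E(R')}W_b$.
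\end{itemize}
Then there is an embedding of $H$ into $G$ that maps each $W_a$ into $V_a$.
\end{thm}

By Proposition~\ref{prop:sharp}, the term $1-(1-\delta^d)^k$ in (A) cannot be increased. We first deduce our two blow-up lemmas.

\begin{proof}[Proof of Theorems~\ref{thm:almost} and~\ref{thm:spanning}]
Take $R=R'=K_r$. Theorem~\ref{thm:spanning} is then case (B).

For Theorem~\ref{thm:almost}, put $q=\delta^d$ and $w_k=(1-\mu)\min\{1,kq/\log(1/\mu)\}$. Any $k$ vertices have at most $w_kn$ neighbors in each part. By convexity of $x\mapsto\mu^x$,
\[
 (1-q)^k<e^{-kq}\le\mu^{w_k/(1-\mu)}\le1-w_k.
\]
Thus $1-(1-q)^k-w_k$ is positive for each $k$, and it tends to $\mu$ as $k\to\infty$. Its infimum is therefore positive, and (A) holds with this infimum in place of $\mu$.
\end{proof}

The rest of the section proves Theorem~\ref{thm:general}. Put
\begin{gather*}
 t=\lceil 2dr(r+1)/\mu\rceil,\qquad s=4t,\qquad m=t+3rs,\qquad \alpha=\delta^m,\\
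 \nu=\frac{\mu}{4rt},\qquad \kappa=\frac{\nu}{16r},\qquad k_1=\Big\lceil\frac2{\alpha\delta}\Big\rceil,\qquad \sigma=\frac{\kappa}{8k_1^4},\qquad \Lambda=\frac{2r(r+1)}{\sigma}.
\end{gather*}
The constants implicit in $O(\cdot)$ depend only on $d,r,\delta,\mu$. Choose further constants
\[
 \eps,c\ll\theta\ll\frac1K\ll\frac1{K_J}\ll\dots\ll\frac1{K_0}\ll\frac1D\ll\eta\ll\sigma,
 \qquad\text{where } J=\lceil tr/\eta\rceil .
\]
This means that each is sufficiently small in terms of $d,r,\delta,\mu$ and the constants to its right. None of them depends on $R$. We use density only through the following fact.
\begin{itemize}
\item[$(*)$] If $a\sim b$ and $S\subseteq V_b$ has $|S|\ge\eps|V_b|$, then fewer than $\eps|V_a|$ vertices of $V_a$ have fewer than $\delta|S|$ neighbors in $S$.
\end{itemize}

\subsection{Preparing $H$ and $G$}

\begin{lem} \label{lem:order}
There is an ordering of $V(H)$, with an initial segment $B$ (the core) and a disjoint independent final segment $X$ (the buffer), such that:
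\begin{itemize}
\item[(i)] every vertex has at most $t$ earlier neighbors;
\item[(ii)] $|B\cap W_a|\le\eta n$ for all $a$;
\item[(iii)] vertices outside $B$ have degree at most $D$, and increasing paths in $H-B$ have at most $D$ vertices;
\item[(iv)] in case (A), $X=\emptyset$; in case (B), each $X_a=X\cap W_a$ consists of $\nu n$ vertices $x$ with $N_H(x)\subseteq\bigcup_{ab\in E(R')}W_b$.
\end{itemize}
\end{lem}
\begin{proof}
By degeneracy, the degrees in $W_a$ sum to at most $d(r+1)rn\le\mu tn/2$. So at most $\mu n/2$ vertices of $W_a$ have degree above $t$, and at most $\eta n/4$ have degree above $D$.

In case (B), choose the sets $X_a$ one after another among the vertices of degree at most $t$ that satisfy the condition in (iv). At least $\mu n/2$ vertices of $W_a$ qualify, and at most $rt\nu n=\mu n/4$ of them have a neighbor in an earlier $X_b$. So we can keep $X$ independent.

Let $Z_0=V(H)$. Let $Z_{i+1}$ consist of the vertices of $Z_i$ that have degree above $D$ in $H$ or more than $t$ neighbors in $Z_i$. Put $z_i=\max_a|Z_i\cap W_a|$. At most $d(r+1)z_i\le tz_i/2$ edges of $H[Z_i]$ meet $W_a$, so $z_{i+1}\le\eta n/4+z_i/2$. Hence $B=Z_{i_0}$ satisfies (ii) for $i_0=\lceil\log_2(2r/\eta)\rceil$.

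List $B$ in a $d$-degenerate order, and then list the layers $Z_{i_0-1}\setminus Z_{i_0},\dots,Z_0\setminus Z_1$. Each layer has a proper $(t+1)$-coloring, and we list it one color class at a time. Finally move $X\subseteq Z_0\setminus Z_1$ to the end. Then (i) holds, and an increasing path in $H-B$ has at most $(t+1)i_0+1\le D$ vertices.
\end{proof}

Let $N^-(x)$ and $N^+(x)$ be the sets of earlier and later neighbors of $x$. In both cases $|W_a\setminus X|\le|V_a|-\nu n$. In case (B), fix subsets $X'_a\subseteq X_a$ of size $\eta n$, and let $X'$ be their union. In case (A), let $X'=\emptyset$.

\medskip\noindent\textbf{Weights.}
Let $w_{a,j}(z)$ be the number of increasing paths with $j$ edges that start at $z$ and end in $W_a$. Thus $w_{a,0}$ is the indicator function of $W_a$, and
\begin{equation} \label{eq:weights}
 w_{a,j+1}(z)=\sum_{x\in N^+(z)}w_{a,j}(x),\qquad \sum_z w_{a,j}(z)\le t^jrn .
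\end{equation}
For given $z$ and $j$, at most $(r+1)^j$ indices $a$ have $w_{a,j}(z)>0$.

By \eqref{eq:weights} and the pigeonhole principle, each $a$ has an index $i(a)<J$ such that the vertices $z$ with $n/K_{i(a)+1}<w_{a,1}(z)\le n/K_{i(a)}$ have total $w_{a,1}$-weight at most $\eta n$. Call these vertices \emph{intermediate for $a$}, and put
\[
 Y_a=\{z: w_{a,1}(z)>n/K_{i(a)}\}.
\]
Then $Y_a\subseteq B$ and $|Y_a|\le trK_{i(a)}$. By degeneracy, at most $d|Y_a|$ vertices of $W_a$ have more than $d$ neighbors in $Y_a$.

Let $W'_a$ be the set of $x\in W_a\setminus B$ that have at most $d$ neighbors in $Y_a$ and no earlier neighbor intermediate for $a$. Then $|W_a\setminus W'_a|\le3\eta n$. In case (B) we simply have $Y_a=\emptyset$ and $W'_a=W_a\setminus B$.

\medskip\noindent\textbf{Reserves.}
For $\ell\ge1$ with $2^\ell\le n^{1/3}$, form disjoint sets $U_a^\ell\subseteq V_a$ by placing each vertex independently into $U_a^\ell$ with probability $2\kappa2^{-\ell}$. Let $U_a=\bigcup_\ell U_a^\ell$. By Chernoff's inequality, we may fix these sets so that $|U_a|\le\nu n/4$ and
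\begin{equation} \label{eq:reserve}
 |N(Q)\cap U_a^\ell|\ge\kappa2^{-\ell}|N(Q)\cap V_a|
\end{equation}
for all $a,\ell$ and all $Q\subseteq V(G)$ with $|Q|\le m+1$ and $|N(Q)\cap V_a|\ge n^{2/3}$.

\medskip\noindent\textbf{Anchors.}
In case (B), cut an ordering of $H$ of bandwidth at most $cn$ into consecutive \emph{blocks} of length $cn$. In case (A), let $V(H)$ be a single block. Let $R^*$ be the graph on the pairs $(a,i)$, with $i$ the index of a block, in which $(a,i)$ and $(b,i')$ are adjacent if $a\sim b$ and $|i-i'|\le1$. Then $\Delta(R^*)\le3r$. If $x\in W_a$ lies in block $i$, put $u(x)=(a,i)$. This defines a homomorphism from $H$ to $R^*$.

For every $u=(a,i)$, introduce $s$ new symbols, the \emph{anchors of $u$}, and let $V_a$ be their \emph{home}. The home of a vertex of $W_a$ is also $V_a$. An \emph{item} is an anchor or a vertex of $H$. We shall give each item $z$ an image $f(z)$ in its home, starting with the anchors. Images of anchors may coincide with other images, and they do not count as used.

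For $u=(a,i)$, let $A_u$ be the set of vertices of $V_a$ adjacent to the images of all anchors of all neighbors of $u$. Let $A_{-u}$ be the union of the sets $A_{u'}$ over the neighbors $u'$ of $u$. For $x\in W_a$, write $A_x=A_{u(x)}$, and let $P(x)$ consist of $N^-(x)$ and the anchors of all neighbors of $u(x)$. Then $|P(x)|\le m$. Define
\[
 C(x)=N(f(P(x)))\cap V_a=N(f(N^-(x)))\cap A_x .
\]

\subsection{Typical images}

A \emph{list} is a sequence of sets of items. Its \emph{multiplicity} $\Delta(\cL)$ is the largest number of its members that contain a common item. We use the following \emph{lists at $b$}.
\begin{itemize}
\item The list $\cL_b$ has one member $N^-(x)\setminus Y_b$ for each $x\in W'_b$. Its multiplicity is at most $n/K_{i(b)+1}$, and in case (B) it is at most $cn$.
\item In case (B), for each $a$ with $ab\in E(R')$, the list $\cL_{ab}$ has one member $P(z)$ for each edge $zx$ with $z\in W_b$ and $x\in X_a$. If $P(z)$ contains a given item, then $z$ is confined to three consecutive blocks, and so $x$ is confined to five. Hence $\Delta(\cL_{ab})\le5tcn$.
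\end{itemize}
Each list has at most $trn$ members, and each member has at most $m$ items.

Consider the experiment in which all items receive independent uniformly random images in their homes. To each $b\in V(R)$ we attach the following families of events, which we call \emph{tests}.
\begin{itemize}
\item[(T1)] One test consists of the events $|C(x)|<\alpha n$, for $x\in W_b$.
\item[(T2)] There is a test for each list $\cL$ at $b$ and each $k\in[K]$. For every $k$-tuple $(P_1,\dots,P_k)$ of pairwise disjoint members of $\cL$, it contains the event that $\bigcup_{i}N(f(P_i))$ misses more than $|V_b|/(\alpha k)$ vertices of $V_b$.
\item[(T3)] One test consists of a single event: that $V_b$ has no partition $(T_I)_{I\subseteq Y_b}$ with $T_I\subseteq N(f(I))$ and $|T_I|=\delta^{|I|}(1-\delta)^{|Y_b\setminus I|}|V_b|$ for all $I$.
\end{itemize}
These events \emph{involve} the items of $P(x)$, of $\bigcup_i P_i$, and of $Y_b$, respectively. So each event involves at most $Km$ items, and all their homes are sets $V_a$ with $a\sim b$.

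Each event has probability at most $\sqrt\eps$. To see this, expose the images one at a time and apply $(*)$.
\begin{itemize}
\item In (T1), the probability is at most $m\eps$.
\item In (T2), as long as more than $|V_b|/(\alpha k)$ vertices are uncovered, the next set $N(f(P_i))$ covers an $\alpha$-proportion of them with probability at least $1-m\eps$. Now use $(1-\alpha)^k\le1/(\alpha k)$.
\item In (T3), maintain a partition for the part of $Y_b$ exposed so far. With probability at least $1-2^{|Y_b|}\eps$, the next image is adjacent to a $\delta$-proportion of every current class. We then split each class into that many neighbors and the rest.
\end{itemize}

Our images will be assigned one at a time, and we follow the conditional probability of each event, in the experiment above, given the images assigned so far. An assignment $f(z)=v$ \emph{spoils} an event if it multiplies this probability by more than $\theta^{-2}$. Since $\sqrt\eps\,\theta^{-2Km}<1$, \emph{an event that occurs must have been spoiled}.

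Call a vertex $v$ in the home of $z$ \emph{typical} for $z$ if, in each test, setting $f(z)=v$ would spoil at most a $\theta$-proportion of the events involving $z$. By Markov's inequality, a given event is spoiled by at most a $\theta^2$-proportion of the choices of $v$. By Markov's inequality again, a given test rules out at most a $\theta$-proportion of the choices. An item is involved in $O(K)$ tests. Hence, at any time,
\begin{equation} \label{eq:typical}
 \text{at most $\sqrt\theta\,n$ vertices in the home of $z$ are not typical for $z$.}
\end{equation}

\subsection{Dependent random choice}

\begin{lem} \label{lem:anchors}
The anchors can be given typical images so that every $u\in V(R^*)$ satisfies $|A_u|\ge\alpha n$ and
\[
 \Psi_u(j):=\frac1{n^{j}}\sum_{Q\in (A_{-u})^j}\Big(\frac{n}{|N(Q)\cap A_u|}\Big)^s=O(1)\qquad\text{for }0\le j\le t.
\]
In particular, none of these sets $N(Q)\cap A_u$ is empty.
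\end{lem}
\begin{proof}
We treat the vertices of $R^*$ one at a time. During the proof, $A_u$, $A_{-u}$, and $\Psi_u$ are defined using only the anchors placed so far. Put $M_0=2(3r+1)(m+1)(3r^2)^m\alpha^{-s}$. We maintain two conditions.
\begin{itemize}
\item[(a)] Each anchor has a typical image. For an anchor of $u$, this image is adjacent to at least a $\delta$-proportion of the current set $A_{u'}$, for every neighbor $u'$ of $u$.
\item[(b)] If $u$ has been treated and has $e$ untreated neighbors, then $\Psi_u(j)\le M_0^{3r+1-e}$ for $0\le j\le t+es$.
\end{itemize}
Each set is cut by at most $3rs$ anchors, so (a) gives $|A_{(a,i)}|\ge\alpha|V_a|$ throughout.

To treat $u$, choose the images of its anchors as a uniformly random tuple $T\in A_u^s$. By $(*)$ and \eqref{eq:typical}, condition (a) fails with probability at most $s(\sqrt\theta+3r^2\eps)/\alpha<\frac12$. Write $\Psi'$ for the new values of $\Psi$.

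A tuple $Q\in(A_{-u})^j$ remains in the sum for $u$ with probability $(|N(Q)\cap A_u|/|A_u|)^s$. Since $|A_{-u}|\le3r^2n$, it follows that
\[
 \mathbb E\,\Psi'_u(j)\le(3r^2)^j\alpha^{-s}.
\]
Now let $u'$ be a treated neighbor of $u$. The set $N(Q)\cap A_{u'}$ is replaced by $N(Q\cup T)\cap A_{u'}$, and $A_u\subseteq A_{-u'}$. Hence
\[
 \mathbb E\,\Psi'_{u'}(j)\le (n/|A_u|)^s\,\Psi_{u'}(j+s)\le\alpha^{-s}\Psi_{u'}(j+s).
\]
For any other treated $u'$, the set $A_{u'}$ is unchanged and $A_{-u'}$ can only shrink, so $\Psi_{u'}$ does not increase.

By Markov's inequality, with probability at least $\frac12$ we have $\Psi'_u(j)\le M_0$ and $\Psi'_{u'}(j)\le M_0\Psi_{u'}(j+s)$ for all treated neighbors $u'$ and all $j$ required in (b). So some choice of $T$ maintains both conditions.
\end{proof}

Fix the images of the anchors as in Lemma~\ref{lem:anchors}.

\subsection{The embedding procedure}

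We go through the vertices of $H$ in the order of Lemma~\ref{lem:order}. When the turn of $x$ comes, $C(x)$ is determined. The \emph{level} $\ell(x)$ is the least integer $\ell\ge1$ with $|C(x)|\ge2^{-\ell}n$. Thus $2^{\ell(x)}\le2rn/|C(x)|$. We call $x$ \emph{tight} if $4^{\ell(x)}>\theta^{-1/4}$.

Call a vertex $x$ \emph{sheltered} as long as all its embedded earlier neighbors were embedded by careful steps, which are defined below. For sheltered $x$, let $\Phi(x)$ be the expectation of $(n/|C(x)|)^s$ when its remaining earlier neighbors $z$ are mapped independently and uniformly into their sets $A_z$. By Lemma~\ref{lem:anchors}, $\Phi(x)$ is always finite, and initially $\Phi(x)=O(1)$.

Suppose that it is the turn of $z$. Mapping $z$ to $v\in A_z$ multiplies $\Phi(x)$, for each sheltered $x\in N^+(z)$, by a factor $g_{z,x}(v)$ whose average over $v\in A_z$ is $1$. For the other $x\in N^+(z)$ put $g_{z,x}=0$. Call $v\in A_z$ \emph{balanced} for $z$ if
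\begin{equation} \label{eq:balanced}
 \sum_{x\in N^+(z)}w_{a,j}(x)\,g_{z,x}(v)\le\Lambda^{j+1}4^{\ell(z)}\,w_{a,j+1}(z)
 \qquad\text{for all $a$ and all $j\ge0$.}
\end{equation}
The inequality is trivial when $w_{a,j+1}(z)=0$. So by \eqref{eq:weights} and Markov's inequality, the number of unbalanced vertices in $A_z$ is at most
\begin{equation} \label{eq:unbalanced}
 rn\,4^{-\ell(z)}\sum_{j\ge0}\Big(\frac{r+1}{\Lambda}\Big)^{j+1}\le\sigma4^{-\ell(z)}n .
\end{equation}

A \emph{careful step} embeds $z\in W_a$ as follows. Choose $f(z)$ uniformly at random among the vertices of $C(z)\cap U_a^{\ell(z)}$ that are unused, balanced, and, unless $z$ is tight, typical.

\medskip\noindent\textbf{Phase 1.} Embed the core $B$ by careful steps.

Afterwards, let $F_0$ be the set of $x\notin B$ whose event in (T1) has been spoiled. Let $F$ consist of $F_0$ and all vertices that can be reached from $F_0$ by an increasing path. Assign to each $x\in W'_a\setminus X$ a \emph{target} $T(x)\subseteq V_a\setminus U_a$, as in Claim~\ref{clm:targets} below.

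\medskip\noindent\textbf{Phase 2.} Handle each remaining vertex $x\in W_a$ by the first rule that applies.
\begin{itemize}
\item[1.] If $x\in X\setminus F$, skip it.
\item[2.] If $x\in F$, or $x$ has a neighbor in $F\cup X'$, or $x\notin W'_a$, use a careful step.
\item[3.] If $N(f(N^-(x)))\cap T(x)$ has at least $n/K^2$ unused vertices, map $x$ to a typical one. This is a \emph{greedy step}, and it is possible by \eqref{eq:typical}.
\item[4.] Otherwise call $x$ \emph{stuck}, and use a careful step.
\end{itemize}
Skipped vertices have no later neighbors, so they do not affect other vertices. The map $f$ is at all times an embedding of the subgraph of $H$ on which it is defined. We must show that the targets exist and that every careful step can be carried out.

\subsection{Analysis of the procedure}

Fix a moment up to which the procedure has run. A vertex is \emph{reached} if its turn has come, and this includes the current vertex. The following claims refer to this moment and hold for all outcomes of the random choices.

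\begin{claim} \label{clm:dichotomy}
Let $x$ be reached. If $x\in B\cup F$, then $x$ is sheltered. Otherwise $|C(x)|\ge\alpha n$. In both cases $2^{\ell(x)}\le n^{1/3}$.
\end{claim}
\begin{proof}
If $x\in B\cup F$, then its earlier neighbors were embedded in Phase 1 or by Rule~2, so $x$ is sheltered. Lemma~\ref{lem:anchors} gives $(n/|C(x)|)^s=O(n^t)$, and so $2^{\ell(x)}=O(n^{1/4})$.

For $x\notin B\cup F$ we use induction along the ordering. The event of $x$ in (T1) was not spoiled before Phase 2. Let $z\in N^-(x)\setminus B$. Then $z\notin F$, so by induction $z$ is not tight, and its image is typical. Since $z$ is involved in at most $D<1/\theta$ events of each test (T1), it spoils none of them. Hence the event of $x$ does not occur.
\end{proof}

\begin{claim} \label{clm:moments}
For all $a$ and all $j\in\{0,1,2\}$, we have $\sum_{x\ \mathrm{reached}}w_{a,j}(x)16^{\ell(x)}=O(n)$.
\end{claim}
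\begin{proof}
If $x\in B\cup F$ is reached, then
\[
 (n/|C(x)|)^s=\Phi(x)=O(1)\prod_{z\in N^-(x)}g_{z,x}(f(z)).
\]
The product has at most $t$ factors and $s=4t$. Taking $t$-th roots gives
\[
 16^{\ell(x)}\le O(1)\Big(1+\sum_{z}g_{z,x}(f(z))\Big),
\]
where the sum is over the carefully embedded $z\in N^-(x)$. By Claim~\ref{clm:dichotomy}, this inequality holds for all other reached $x$ as well.

Fix $a$. For every $j\ge0$, let $S_j=\sum_{x\ \mathrm{reached}}w_{a,j}(x)16^{\ell(x)}$ and $y_j=1+S_j/(t^jrn)$. By \eqref{eq:weights}, \eqref{eq:balanced}, and the Cauchy--Schwarz inequality,
\begin{align*}
 S_j&\le O(1)\Big(t^jrn+\Lambda^{j+1}\sum_{z\ \mathrm{reached}}w_{a,j+1}(z)4^{\ell(z)}\Big)\\
 &\le O(1)\Big(t^jrn+\Lambda^{j+1}\sqrt{t^{j+1}rn\,S_{j+1}}\Big).
\end{align*}
Hence $y_j\le M^{j+1}\sqrt{y_{j+1}}$ for some $M=O(1)$ with $M\ge1$ that does not depend on $j$. Since $y_j=1$ for $j\ge|V(H)|$, downward induction gives $y_j\le M^{2j+4}$ for all $j$.
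\end{proof}

A tight vertex $z$ has $16^{\ell(z)}>\theta^{-1/2}$. Therefore
\begin{equation} \label{eq:tight}
 \sum_{z\ \mathrm{tight}}\big(w_{a,1}(z)+w_{a,2}(z)\big)=O(\sqrt\theta\,n)\qquad\text{for all }a.
\end{equation}

\begin{claim} \label{clm:tests}
The following hold for every $b\in V(R)$.
\begin{itemize}
\item[(i)] At most $n/K$ vertices of $W_b\setminus B$ lie in $F$ or have a neighbor in $F$.
\item[(ii)] The event in (T3) does not occur.
\item[(iii)] Let $\cL$ be a list at $b$, let $k\in[K]$, and let $S\subseteq V_b$ satisfy $|S|\ge2|V_b|/(\alpha k)$. Among the members $P$ of $\cL$ whose items all have images, at most $km\Delta(\cL)+n/K$ satisfy $|N(f(P))\cap S|<n/k^2$.
\end{itemize}
\end{claim}
\begin{proof}
Every image is typical, except possibly those of tight vertices. If a test has $h$ events, each involving at most $h'$ items, then typical images spoil at most $\theta hh'$ of them in total.

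(i) By this remark and \eqref{eq:tight}, each test (T1) has $O(\sqrt\theta n)$ spoiled events. So $|F_0\cap W_a|=O(\sqrt\theta n)$ for all $a$. By Lemma~\ref{lem:order}(iii), each vertex counted in (i) is joined to $F_0$ by a path of length at most $D$ in $H-B$. Hence there are at most $(r+1)^D(D+1)^D\cdot O(\sqrt\theta n)\le n/K$ of them.

(ii) Each $y\in Y_b$ has $w_{b,1}(y)>n/K_J$, so it is not tight by \eqref{eq:tight}. A typical image cannot spoil the only event of a test.

(iii) A vertex $y$ of $H$ lies in at most $w_{b,1}(y)$ members of $\cL_b$ and in at most $w_{a,2}(y)$ members of $\cL_{ab}$. So by \eqref{eq:tight}, only $O(\sqrt\theta n)$ members of $\cL$ contain a tight vertex. The number of spoiled events in the test (T2) for $\cL$ and $k$ is therefore at most
\[
 \theta km(trn)^k+k(trn)^{k-1}\cdot O(\sqrt\theta n)<(n/K)^k .
\]
Suppose that (iii) fails. Each member meets at most $m\Delta(\cL)$ members, so we can form at least $(n/K)^k$ pairwise disjoint $k$-tuples of members $P$ with $|N(f(P))\cap S|<n/k^2$. For each such tuple, the sets $N(f(P_i))$ cover fewer than $n/k$ vertices of $S$. They thus miss more than $|V_b|/(\alpha k)$ vertices of $V_b$. All these events occur, so all were spoiled, which is a contradiction.
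\end{proof}

\begin{claim} \label{clm:targets}
After Phase 1, we can split $V_a\setminus U_a$ into at most $2^{|Y_a|}$ cells and give each $x\in W'_a\setminus X$ a cell $T(x)\subseteq N(f(N_H(x)\cap Y_a))$ as its target, so that each cell $T$ is the target of at most $\max\{0,\,|T|-2^{-|Y_a|-2}\nu n\}$ vertices.
\end{claim}
\begin{proof}
Let $(T_I)_{I\subseteq Y_a}$ be the partition provided by Claim~\ref{clm:tests}(ii). The cells are the sets $T_I\setminus U_a$. Say that $I$ \emph{suits} $x$ if $N_H(x)\cap Y_a\subseteq I$. Passing from the sizes $|T_I|$ to the stated capacities loses at most $\nu n/2$ in total. So by Hall's theorem, it suffices to show that every nonempty $Z\subseteq W'_a\setminus X$ satisfies
\begin{equation} \label{eq:hall}
 \sum_{I\text{ suits some }x\in Z}|T_I|\ge|Z|+\nu n.
\end{equation}
If some $x\in Z$ has no neighbor in $Y_a$, the left side is $|V_a|$ and we are done.

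Otherwise we are in case (A). Let $k$ be the least size of a subset of $Y_a$ that contains a neighbor of every vertex of $Z$. Then $|Z|\le(1-(1-\delta^d)^k-\mu)|V_a|$. Form a random set $I\subseteq Y_a$ by including each element independently with probability $\delta$. The left side of \eqref{eq:hall} is $|V_a|$ times the probability that $I$ suits some $x\in Z$.

Expose $I$ in rounds. In each round, pick $x\in Z$ with no neighbor already known to lie in $Y_a\setminus I$. Expose its unexposed neighbors in $Y_a$ one at a time, stopping as soon as one lies outside $I$. There are at most $d$ of them, so with conditional probability at least $\delta^d$ we find that $I$ suits $x$. A failed round reveals exactly one element of $Y_a\setminus I$. By the choice of $k$, a new round can therefore be started whenever fewer than $k$ have failed. So $I$ suits some $x\in Z$ with probability at least $1-(1-\delta^d)^k$, and \eqref{eq:hall} follows.
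\end{proof}

\begin{claim} \label{clm:stuck}
At most $\eta n$ vertices of $W_a$ are stuck.
\end{claim}
\begin{proof}
Let $T$ be a cell that is the target of some vertex, and let $S$ be its set of unused vertices. Only greedy steps use vertices of $T$, so $|S|\ge2^{-|Y_a|-2}\nu n$. Put $k=\lceil2^{|Y_a|+3}r/(\alpha\nu)\rceil$. Then $k\le K$ and $|S|\ge2|V_a|/(\alpha k)$. If $x$ is stuck and $T(x)=T$, then
\[
 |N(f(N^-(x)\setminus Y_a))\cap S|=|N(f(N^-(x)))\cap S|<n/K^2\le n/k^2 .
\]
Apply Claim~\ref{clm:tests}(iii) to $\cL_a$ and sum over the cells. The number of stuck vertices is at most $2^{|Y_a|}(kmn/K_{i(a)+1}+n/K)$. This is at most $\eta n$, because $|Y_a|$ and $k$ are bounded in terms of $K_{i(a)}$.
\end{proof}

We can now check that careful steps are possible. At most $rt\eta n$ vertices of $W_a$ have a neighbor in $X'$. Together with $|W_a\setminus W'_a|\le3\eta n$ and Claims~\ref{clm:tests}(i) and~\ref{clm:stuck}, this shows that $O(\eta n)$ vertices of $W_a$ have been embedded carefully. By Claim~\ref{clm:moments} with $j=0$, only $O(16^{-\ell}n)$ of them have level $\ell$. Taking the geometric mean of the two bounds, the number of used vertices in $U_a^\ell$ is
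\[
 O(\sqrt\eta\,4^{-\ell}n)\le\sigma4^{-\ell}n.
\]

Let $z\in W_a$ be the current vertex, and put $\ell=\ell(z)$. If $z$ is not tight, then $\sqrt\theta n\le\sigma4^{-\ell}n$. So by \eqref{eq:typical} and \eqref{eq:unbalanced},
\begin{equation} \label{eq:excluded}
 \text{a careful step excludes at most $3\sigma4^{-\ell}n$ vertices of $C(z)\cap U_a^{\ell}$.}
\end{equation}
On the other hand, Claim~\ref{clm:dichotomy} and \eqref{eq:reserve} give $|C(z)\cap U_a^\ell|\ge\kappa4^{-\ell}n\ge8\sigma4^{-\ell}n$. Hence the step can be carried out, and the procedure always runs to the end. In case (A) no vertex is skipped, so the proof of that case is complete.

\subsection{Embedding the buffer}

Assume (B). For each $a$, let $\Gamma_a$ be the bipartite graph between the skipped vertices $X_a\setminus F$ and the unused vertices of $V_a$, in which $x$ is joined to $v$ if $f(N_H(x))\subseteq N(v)$. Its two sides have equal size. Since $X$ is independent, it suffices to find a perfect matching in every $\Gamma_a$.

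\begin{claim} \label{clm:mindeg}
With positive probability, every $\Gamma_a$ has minimum degree at least $\eta^2n$.
\end{claim}
\begin{proof}
A skipped vertex $x\in X_a$ has $|C(x)\cap U_a^1|\ge\kappa\alpha n/2$, by Claim~\ref{clm:dichotomy} and \eqref{eq:reserve}. Only $O(\eta n)$ vertices of $U_a^1$ are used, so $x$ has degree at least $\eta^2n$.

Now fix $v\in V_a$. Let $Z$ be the set of vertices with a neighbor in $X'_a$. All of them are embedded carefully. Call $z\in Z$ \emph{open} if $|C(z)\cap N(v)|\ge n/k_1^2$. For $ab\in E(R')$, the set $S=N(v)\cap V_b$ has size at least $\delta|V_b|\ge2|V_b|/(\alpha k_1)$. Applying Claim~\ref{clm:tests}(iii) to each $\cL_{ab}$, we see that at most
\[
 r(5k_1mtcn+n/K)\le\eta^2n
\]
vertices of $X'_a$ have a neighbor that is not open.

Let $z\in W_b$ be open. Then $2^{-\ell(z)}\ge1/(2k_1^2)$. By \eqref{eq:reserve}, the set $C(z)\cap N(v)\cap U_b^{\ell(z)}$ has at least $\kappa n/(2k_1^4)=4\sigma n$ vertices. So by \eqref{eq:excluded}, the conditional probability $p_z$ that $f(z)\in N(v)$, given the history before the turn of $z$, is at least $p:=\sigma/r$.

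Using extra randomness, define variables $\xi_z\in\{0,1\}$ for $z\in Z$ as follows.
\begin{itemize}
\item If $z$ is open and $f(z)\in N(v)$, let $\xi_z=1$ with probability $p/p_z$.
\item If $z$ is open and $f(z)\notin N(v)$, let $\xi_z=0$.
\item If $z$ is not open, let $\xi_z=1$ with probability $p$.
\end{itemize}
Given the history, $\xi_z=1$ always has probability exactly $p$. So the $\xi_z$ are independent.

Let $\Xi=\sum_{x\in X'_a}\prod_{z\in N_H(x)}\xi_z$. Then $\mathbb E\,\Xi\ge p^t\eta n$. Changing $\xi_z$ changes $\Xi$ by at most $|N_H(z)\cap X'_a|$, and the squares of these numbers sum to at most $\Delta(H)t\eta n$. By the bounded differences inequality \cite{McD},
\[
 \mathbf P\big(\Xi<p^t\eta n/2\big)\le\exp\Big(-\frac{p^{2t}\eta n}{2t\Delta(H)}\Big)\le n^{-2}.
\]
Hence with positive probability $\Xi\ge p^t\eta n/2$ for all $v\in V(G)$ at once. Among the vertices counted by $\Xi$, discard those in $F$ and those with a neighbor that is not open. At least $p^t\eta n/2-n/K-\eta^2n\ge\eta^2n$ remain, and each of them satisfies $f(N_H(x))\subseteq N(v)$.
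\end{proof}

Fix an outcome as in Claim~\ref{clm:mindeg}, and suppose that $\Gamma_a$ has no perfect matching. By Hall's theorem, there are sets $Z\subseteq X_a\setminus F$ and $S\subseteq V_a$ on its two sides, with no edge between them, such that $|Z|+|S|>|X_a\setminus F|$. The minimum degree forces $|Z|,|S|>\eta^2n$. But Claim~\ref{clm:tests}(iii), applied to $\cL_a$ with $k=\lceil2r/(\alpha\eta^2)\rceil$, gives $|Z|\le kmcn+n/K<\eta^2n$. This contradiction completes the proof of Theorem~\ref{thm:general}. \qed

\section{Applications} \label{sec:applications}

Both applications combine Theorem~\ref{thm:general} with a regular partition. We may assume that $r\ge2$.

\subsection{A density condition independent of $d$}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $(V_i)$ and $(W_i)$ be the parts of $G$ and $H$, indexed modulo $r$. Let $\eps_1$ be small in terms of $r,d,\eps,\delta$. By Szemer\'edi's regularity lemma, each $V_i$ contains $k$ disjoint \emph{clusters} of a common size $m\ge(1-\eps/8)n/k$, with $k$ bounded in terms of $\eps_1$ and $r$, such that all but $\eps_1k^2$ pairs of clusters are $\eps_1$-regular.

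Let $\Gamma$ be the $r$-partite graph on the clusters whose edges are the $\eps_1$-regular pairs of density at least $\delta/4$. Take two families of at least $2\eps^2k$ clusters in different parts. Their unions have density at least $\delta$ in $G$, so the families have density at least $\delta-\delta/4-\eps_1/\eps^4\ge\delta/2$ in $\Gamma$. Thus $\Gamma$ is $(2\eps^2,\delta/2)$-dense.

Put $L=\eps m/(16r)$, and take $c$ so small that $cn\le L$. Label $V(H)$ by $1,2,\dots$ so that adjacent labels differ by at most $L$. For $1\le q\le\lceil rn/L\rceil+r$, let $\widetilde W_q$ be the set of vertices of $W_q$ with label in $((q-r)L,qL]$. These sets form an $R$-partition of $H$, where $q\sim q'$ if $0<|q-q'|<r$.

For $q=1,2,\dots$ we choose a cluster $C_q\subseteq V_q$ that is adjacent in $\Gamma$ to the previous $r-1$ choices. We also allocate a set $\widetilde V_q\subseteq C_q$ of size $|\widetilde W_q|+\eps L/8\le2rL$, disjoint from the earlier ones. Call a cluster \emph{full} if fewer than $2rL=\eps m/8$ of its vertices are unallocated. In each part we allocate at most
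\[
 (1-\eps)n+(n/L+3)\eps L/8\le(1-3\eps/4)n
\]
vertices. Since $(1-\eps/2)(1-\eps/8)^2\ge1-3\eps/4$, each part always has at least $\eps k/2$ clusters that are not full.

Just after $\widetilde V_{q-r}$ is allocated (or at the start, if $q\le r$), let $\mathcal C_q$ be the family of clusters in $V_q$ that are not full. Whenever one of $C_{q-r+1},\dots,C_{q-1}$ is chosen, keep in $\mathcal C_q$ only its neighbors in $\Gamma$. We choose $C_q\in\mathcal C_q$ so that each of $\mathcal C_{q+1},\dots,\mathcal C_{q+r-1}$ keeps at least a $\delta/2$-proportion of its members. Inductively, every family has size at least $(\delta/2)^{r-1}\eps k/2\ge2^r\eps^2k$. Fewer than $2(r-1)\eps^2k$ clusters violate the requirement on $C_q$, so a choice always exists.

For $q\sim q'$, the pair $(\widetilde V_q,\widetilde V_{q'})$ is $(128r\eps_1/\eps^2,\delta/8)$-dense. The sizes of the sets $\widetilde V_q$ lie between $n'=\eps L/8$ and $16rn'/\eps$, and $|\widetilde W_q|\le(1-\frac{\eps}{16r})|\widetilde V_q|$.

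It remains to verify condition (A) of Theorem~\ref{thm:general}, with density $\delta/8$ and $\mu=\min\{\frac{\eps}{32r},\frac12(\delta/8)^d\}$. For sets of $h$ vertices with $(1-(\delta/8)^d)^h\le\frac\eps{32r}$, it follows from the bound on $|\widetilde W_q|$. For the boundedly many smaller $h$, it follows from $\Delta(H)\le2cn$ when $c$ is small. The parameters with which we apply Theorem~\ref{thm:general} do not depend on $\eps_1$, so the theorem applies when $\eps_1$ is small enough.
\end{proof}

\subsection{The bandwidth theorem}

Let $K_k^r$ be the disjoint union of the cliques $\{i\}\times[r]$ for $i\in[k]$. Let $B_k^r$ be obtained from it by joining $(i,j)$ to $(i+1,j')$ whenever $j\ne j'$. A partition $(m_a)_{a\in[k]\times[r]}$ of an integer is \emph{equitable} if $|m_{(i,j)}-m_{(i,j')}|\le1$ for all $i,j,j'$.

We use two known lemmas. The first is \cite[Lemma 6]{BST}, in the form of \cite[Lemma 7]{BTW}. The second is \cite[Lemma 8]{BTW} for $r$-colorable graphs, and it makes no assumption on the degrees of $H$.

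\begin{lem} \label{lem:forG}
For all $r$ and $\gamma>0$ there exist $\delta,\eps_0>0$ such that for every $0<\eps\le\eps_0$ there exist $k_0$ and $\xi_0>0$ with the following property. Let $G$ have $n\ge k_0$ vertices and minimum degree at least $(1-\frac1r+\gamma)n$. Then there are $k\le k_0$, a graph $R_0\supseteq B_k^r$ on $[k]\times[r]$ of minimum degree at least $(1-\frac1r+\frac\gamma2)kr$, and an equitable partition $(m_a)$ of $n$ with $|m_a-\frac n{kr}|\le\frac{\eps n}{kr}$, such that the following holds.

For every partition $(n_a)$ of $n$ with $|n_a-m_a|\le\xi_0n$, there is a partition $(V_a)$ of $V(G)$ with $|V_a|=n_a$ in which $(V_a,V_b)$ is $\eps$-regular of density at least $\delta$ for all $ab\in E(R_0)$. Moreover, for $ab\in E(K_k^r)$, every vertex of $V_a$ has at least $\delta|V_b|$ neighbors in $V_b$.
\end{lem}

\begin{lem} \label{lem:forH}
Let $\xi>0$ and $0<\beta\le\xi^2/(1200r)$. Let $H$ be an $r$-colorable $n$-vertex graph of bandwidth at most $\beta n$. Let $R\supseteq B_k^r$ be a graph on $[k]\times[r]$ in which each clique $\{i\}\times[r]$ has a common neighbor. Let $(m_a)$ be an equitable partition of $n$ with all $m_a\ge12\beta n$. Then there are an $R$-partition $(W_a)$ of $H$ and a set $S\subseteq V(H)$ such that $\big||W_a|-m_a\big|\le\xi n$ and $|S\cap W_a|\le\xi n$ for all $a$, and every edge of $H$ not contained in $S$ joins $W_a$ to $W_b$ for some $ab\in E(K_k^r)$.
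\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:bandwidth}]
Take $\delta$ and $\eps_0$ from Lemma~\ref{lem:forG}, and put $r'=3r+r\lceil2/\gamma\rceil$. Let $\eps'$ and $c'$ be given by Theorem~\ref{thm:general} for the parameters $d,r',\delta/2,\frac12$. Apply Lemma~\ref{lem:forG} with $\eps=\min\{\eps',\eps_0,\delta/4\}$. Put $\xi=\min\{\xi_0,1/(4k_0r)\}$, and let $c$ be small in terms of all these constants.

Each clique $\{i\}\times[r]$ has at least $\gamma kr^2/2$ common neighbors in $R_0$. So we can greedily choose one for each $i$, using no vertex more than $\lceil2/\gamma\rceil$ times. Let $R\subseteq R_0$ consist of $B_k^r$ and the edges from each chosen vertex to its clique. Then $\Delta(R)\le r'$.

Apply Lemma~\ref{lem:forH} with $\beta=c$ to obtain $(W_a)$ and $S$. Then take the partition $(V_a)$ of Lemma~\ref{lem:forG} with $n_a=|W_a|$. Put $n'=n/(2kr)$. We have $n'\le|V_a|\le3n'$ and $|W_a\setminus S|\ge n'/2$. The pairs along $R$ are $(\eps',\delta/2)$-dense, and those along $R'=K_k^r$ are $(\eps',\delta/2)$-super-dense. Finally, $H$ has bandwidth at most $c'n'$ and maximum degree at most $c'n'/\log n'$. So condition (B) of Theorem~\ref{thm:general} holds, and $G$ contains $H$.
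\end{proof}

\section{Remarks} \label{sec:remarks}

The dependence of $\eps$ on $d$ in Theorem~\ref{thm:almost} is unavoidable. Split both parts of $K_{n,n}$ into $k=\lceil2/\eps\rceil$ equal classes, and delete all edges between corresponding classes. The resulting graph is $(\eps,\frac12)$-dense. An embedding that uses more than three quarters of each part fills at least half of each of two corresponding classes. So the embedded graph has two sets of size $n/(2k)$ on opposite sides with no edge between them. A random $d$-regular bipartite graph has no such sets when $d$ is large.

This example has linear bandwidth. We do not know whether $\eps$ can be taken independent of $d$ in Theorem~\ref{thm:spanning}, as it can in Theorem~\ref{thm:uniform}. We have also made no attempt to optimize $\eps$ and $c$, and it would be interesting to find their correct dependence on $d$.

\end{document}
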